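# The Dong–Ge formula beyond complete bipartite graphs: an exact expansion, sharp bounds and a bijection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong and Ge counted the spanning trees of $K_{m,n}$ that contain a given spanning forest. They asked for a bijective proof, and conjectured that the analogous expression is a lower bound in complete tripartite graphs. We show that their expression is the first term of an exact expansion valid in every connected graph. In complete multipartite graphs all further terms are nonnegative. This proves the conjecture for any number of parts, with all equality cases and an optimal reverse inequality whose constant is less than $1.36$. Conversely, the inequality characterizes complete multipartite graphs, and the identity characterizes complete bipartite graphs. Finally, we extend the determinantal formula of Wang and Ge from complete multipartite graphs to arbitrary blow-ups. The proof is combinatorial, and for $K_{m,n}$ it gives the requested bijection.

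## 1. Introduction

Throughout, $G$ is a connected simple graph with $e\ge1$ edges. We fix a spanning forest $F$ of $G$ whose components have vertex sets $T_1,\dots,T_k$. Let $\mathcal T_F(G)$ be the set of spanning trees of $G$ containing $F$, and let $\tau_F(G)=|\mathcal T_F(G)|$. We write $[k]=\{1,\dots,k\}$.

Put $\alpha_i=\sum_{v\in T_i}\deg_G v$, and let $e_i$ be the number of edges of $G$ with both ends in $T_i$. Define
$$
\Phi(G,F)=\frac1e\Big(\prod_{i=1}^k\alpha_i\Big)\Big(1-\sum_{i=1}^k\frac{e_i}{\alpha_i}\Big).
$$

### 1.1 Known results

Moon [8] proved that $\tau_F(K_n)=n^{k-2}\prod_i|T_i|$. Now let $K_{m,n}$ have parts $X,Y$, and put $m_i=|T_i\cap X|$ and $n_i=|T_i\cap Y|$. The main theorem of Dong and Ge [3] is
$$
\tau_F(K_{m,n})=\frac1{mn}\prod_{i}(m_in+n_im)\Big(1-\sum_i\frac{m_in_i}{m_in+n_im}\Big)=\Phi(K_{m,n},F).\tag{1}
$$
They left three questions.

- **Problem 1.** Find a bijective proof of (1).
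- **Problem 2.** Find a formula for complete $s$-partite graphs with $s\ge3$.
- **Conjecture 1.** If $G$ is complete tripartite, then $\tau_F(G)\ge\Phi(G,F)$.

Problem 2 has been solved. Li, Chen and Yan [6] expressed $\tau_F(K_{n_1,\dots,n_s})$ through the spanning trees of a weighted $K_s$, with closed forms for $s=3,4$. In 2026, Wang and Ge [11] expressed it, for every $s$, through a cofactor of an explicit $s\times s$ matrix. Yang and Tian [12] treated multiple complete split-like graphs.

Shorter proofs of (1), by electrical transformations or determinants, were found in [6], in [7], and by Ge; see the account in [11], on which I rely for these works. I know of no earlier solution of Problem 1 or proof of Conjecture 1.

### 1.2 New results

Let $W$ be the symmetric $k\times k$ matrix in which $w_{ij}$ counts the ordered pairs of adjacent vertices $(u,v)\in T_i\times T_j$. Thus $w_{ii}=2e_i$, and row $i$ has sum $\alpha_i$. For nonempty $S\subseteq[k]$, let $W_S$ be the principal submatrix indexed by $S$, and put
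$$\Delta_S=(-1)^{|S|-1}\det W_S .$$

**Theorem 1.** *For every connected graph $G$ and every spanning forest $F$,*
$$
\tau_F(G)=\Phi(G,F)+\frac1{2e}\sum_{S\subseteq[k],\ |S|\ge3}(|S|-2)\,\Delta_S\prod_{i\notin S}\alpha_i .\tag{2}
$$
*Moreover, $\Delta_S=0$ whenever $|S|$ exceeds the rank of the adjacency matrix of $G$.*

The adjacency matrix of $K_{m,n}$ has rank $2$, so (1) is a special case.

When $V(G)$ is partitioned into classes $V_1,\dots,V_s$, we put $a_{ip}=|T_i\cap V_p|$ and call $a_i=(a_{i1},\dots,a_{is})$ the *profile* of $T_i$.

**Theorem 2.** *Let $G$ be complete $s$-partite, with $s\ge2$ nonempty parts.*

*(a) Every $\Delta_S$ is nonnegative, and $\Delta_S=0$ for $|S|>s$. For $s=3$,*
$$
\tau_F(G)=\frac1e\Big(\prod_i\alpha_i\Big)\Big(1-\sum_i\frac{e_i}{\alpha_i}+\sum_{i<j<l}\frac{\det(a_i,a_j,a_l)^2}{\alpha_i\alpha_j\alpha_l}\Big).\tag{3}
$$

*(b) We have*
$$
\Phi(G,F)\ \le\ \tau_F(G)\ \le\ \frac12\Big(\frac{s}{s-1}\Big)^{s-1}\Phi(G,F)\ <\ 1.36\,\Phi(G,F).
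$$
*The first inequality is an equality if and only if the profiles span a space of dimension at most $2$. The second is an equality when the parts have equal size and $F$ has no edges.*

*(c) For $h\ge2$, let $\Phi_h$ be the right side of (2) with the sum restricted to $|S|\le h$. Then*
$$0\le\tau_F(G)-\Phi_h\le\frac{\tau_F(G)}{2\,(h-1)!}.$$

The first inequality of (b) for $s=3$ is Conjecture 1. In that case the optimal upper constant is $9/8$. The error bound in (c) is independent of $s$, $k$ and the order of $G$.

The next theorem shows that neither (1) nor the lower bound extends to any further graph, and gives a substitute valid in all graphs. Let $\kappa(G)=\prod(1-\theta)$, where $\theta$ runs, with multiplicity, over the eigenvalues in $(0,1)$ of the transition matrix of the simple random walk on $G$.

**Theorem 3.** *Let $G$ be connected.*

*(a) $\tau_F(G)\ge\Phi(G,F)$ holds for all $F$ if and only if $G$ is complete multipartite.*

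*(b) $\tau_F(G)=\Phi(G,F)$ holds for all $F$ if and only if $G$ is complete bipartite.*

*(c) $\tau_F(G)\ge\kappa(G)\,\Phi(G,F)$ holds for all $F$.*

*In (a) and (b) it suffices to test forests with three components.*

For the last result, let $H$ be a connected graph on $[s]$, with loops allowed and with at least one edge or loop. Write $p\sim q$ for adjacency in $H$. A *blow-up* of $H$ has nonempty vertex classes $V_1,\dots,V_s$, and distinct vertices $u\in V_p$, $v\in V_q$ are adjacent exactly when $p\sim q$. Thus $V_p$ is a clique if $p$ has a loop, and an independent set otherwise. Put
$$
\nu_p=|V_p|,\qquad d_p=\sum_{q\sim p}\nu_q,\qquad b_{iq}=\sum_{p\sim q}a_{ip},\qquad
\beta_i=\sum_p a_{ip}d_p=\sum_q b_{iq}\nu_q .
$$
If $H$ has no loops, then $\beta_i=\alpha_i$. Define the $s\times s$ matrix $R$ by
$$R_{pq}=\sum_{i=1}^k\frac{a_{ip}b_{iq}}{\beta_i}.$$

**Theorem 4.** *Let $G$ be a blow-up of $H$. For every spanning forest $F$ and every $\rho\in[s]$,*
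$$
\tau_F(G)=\frac{\prod_i\beta_i}{\nu_\rho d_\rho}\,\det\,(I-R)_{[s]\setminus\{\rho\}}
=\frac{\prod_i\beta_i}{\nu_\rho d_\rho}\sum_{\Theta}\ \prod_{(p\to q)\in\Theta}\frac{R_{pq}\nu_q}{\nu_p},\tag{4}
$$
*where $\Theta$ runs over all trees on $[s]$, directed towards $\rho$.*

For $H=K_s$, the determinant is the principal cofactor formula of Wang and Ge. For $H=K_2$ it gives (1), and for a single loop it gives Moon's formula. Such determinants can also be reached by linear algebra; compare [11] and the biclique reductions of Zhou and Bu [13]. Our proof instead uses two explicit bijections, and it solves Problem 1.

**Corollary 5.** *In $K_{m,n}$, let $\mathcal A_i$ be the set of the $m_in+n_im$ oriented edges with tail in $T_i$. There is an explicit bijection*
$$
\prod_{i}\mathcal A_i\ \longleftrightarrow\ \big(\mathcal T_F(K_{m,n})\times E(K_{m,n})\big)\ \sqcup\ \bigsqcup_{i}\Big((T_i\cap X)\times(T_i\cap Y)\times\prod_{j\ne i}\mathcal A_j\Big).
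$$

Taking cardinalities gives (1) with its denominators cleared.

## 2. The exact expansion

Let $D=\operatorname{diag}(\alpha_1,\dots,\alpha_k)$. Then $L=D-W$ is the Laplacian of the connected multigraph $G/F$, whose spanning trees correspond to the members of $\mathcal T_F(G)$.

Put $M=D^{-1/2}WD^{-1/2}$. The matrix $I-M=D^{-1/2}LD^{-1/2}$ is positive semidefinite with a one-dimensional kernel. Hence the eigenvalues of $M$ are
$$1=\lambda_1>\lambda_2\ge\dots\ge\lambda_k .$$

The first identity below is the classical normalized form of the matrix-tree theorem, due to Runge and Sachs (see [2]). The second shows that $\Phi$ is its linearization.

**Lemma 6.** *We have*
$$
\tau_F(G)=\frac{\prod_i\alpha_i}{2e}\prod_{j\ge2}(1-\lambda_j),\qquad
\Phi(G,F)=\frac{\prod_i\alpha_i}{2e}\Big(1-\sum_{j\ge2}\lambda_j\Big).
$$

*Proof.* By the matrix-tree theorem, deleting row and column $l$ from $I-M$ leaves determinant $\tau_F(G)\,\alpha_l/\prod_i\alpha_i$. The sum of these minors is the $(k-1)$st elementary symmetric function of the eigenvalues of $I-M$, which is $\prod_{j\ge2}(1-\lambda_j)$. Since $\sum_l\alpha_l=2e$, the first identity follows.

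The second follows from $1+\sum_{j\ge2}\lambda_j=\operatorname{tr}M=2\sum_ie_i/\alpha_i$. ∎

**Proof of Theorem 1.** Expanding in principal minors gives
$$
g(z):=\det(I-zM)=1-\sum_{j\ge1}c_jz^j,\qquad c_j=\sum_{|S|=j}\frac{\Delta_S}{\prod_{i\in S}\alpha_i}.\tag{5}
$$
Also $g(z)=(1-z)\prod_{j\ge2}(1-\lambda_jz)$. Evaluating $g(1)$ gives $\sum_jc_j=1$. Evaluating $-g'(1)$ then gives
$$
\prod_{j\ge2}(1-\lambda_j)=\sum_j jc_j=2-c_1+\sum_{j\ge3}(j-2)c_j .
$$
Here $c_1=2\sum_ie_i/\alpha_i$. Multiplying by $\prod_i\alpha_i/(2e)$ and using Lemma 6 yields (2).

Finally, $W=Z^{\mathsf T}A_GZ$, where $A_G$ is the adjacency matrix and the columns of $Z$ are the indicator vectors of the $T_i$. Hence $\operatorname{rank}W\le\operatorname{rank}A_G$. ∎

## 3. Complete multipartite graphs: proof of Theorem 2

The underlying fact is that a complete multipartite graph has only one positive eigenvalue (Smith [10]). We prove what we need directly.

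Let $A$ be the $k\times s$ matrix with rows $a_i$, and let $B=J-I$, where $J$ is the $s\times s$ all-ones matrix. Then
$$W=ABA^{\mathsf T}=yy^{\mathsf T}-AA^{\mathsf T},\qquad y=A\mathbf 1 .$$
So $W$ is negative semidefinite on the hyperplane $y^\perp$, and therefore has at most one positive eigenvalue. The same argument applies to every $W_S$.

**(a)** Since $\operatorname{tr}W_S\ge0$, the largest eigenvalue of $W_S$ is nonnegative. The other $|S|-1$ eigenvalues are nonpositive. Hence $\Delta_S\ge0$. Since $\operatorname{rank}W\le s$, we have $\Delta_S=0$ for $|S|>s$.

If $s=3$, then $\det B=2$, so $\Delta_{\{i,j,l\}}=2\det(a_i,a_j,a_l)^2$. Substituting in (2) gives (3).

**(b)** Let $r=\operatorname{rank}A$. We first show that $\operatorname{rank}W=r$.

Suppose $Wz=0$. Put $x=A^{\mathsf T}z$ and $\nu=A^{\mathsf T}\mathbf 1$. Then
$$x^{\mathsf T}Bx=0,\qquad \nu^{\mathsf T}Bx=0,\qquad \nu^{\mathsf T}B\nu=2e>0 .$$
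If $x\neq0$, then $x$ and $\nu$ span a two-dimensional space on which $B$ is positive semidefinite. This space contains a nonzero vector of $\mathbf 1^\perp$, where $B$ is negative definite, a contradiction. Thus $\ker W=\ker A^{\mathsf T}$, as required.

The matrix $M$ is congruent to $W$. Its nonzero eigenvalues are therefore $1$ and exactly $r-1$ negative numbers $-\mu_1,\dots,-\mu_{r-1}$. Put $\mu_j=0$ for $r\le j\le s-1$, and let $\sigma=\sum_j\mu_j$. Since $1-\sigma=\operatorname{tr}M\ge0$, we have $0\le\sigma\le1$. By Lemma 6, $\Phi(G,F)>0$ and
$$
\frac{\tau_F(G)}{\Phi(G,F)}=\frac{\prod_{j=1}^{s-1}(1+\mu_j)}{1+\sigma}.\tag{6}
$$
This ratio is at least $1$. It equals $1$ exactly when at most one $\mu_j$ is nonzero, that is, when $r\le2$.

By the arithmetic–geometric mean inequality, (6) is at most
$$\frac{\big(1+\sigma/(s-1)\big)^{s-1}}{1+\sigma}.$$
The logarithmic derivative of this function of $\sigma$ is $\frac1{1+\sigma/(s-1)}-\frac1{1+\sigma}\ge0$. So it is at most its value at $\sigma=1$, which is
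$$\frac12\Big(\frac s{s-1}\Big)^{s-1}<\frac{\exp(1)}2<1.36 .$$

If the parts have equal size and $F$ has no edges, then $M$ is $A_G$ divided by the common degree. The vectors that are constant on parts and have sum zero form an $(s-1)$-dimensional eigenspace with eigenvalue $-1/(s-1)$. So every $\mu_j$ equals $1/(s-1)$, and the upper bound is attained.

**(c)** The lower bound follows from (a). Let $E_j$ be the $j$th elementary symmetric function of $\mu_1,\dots,\mu_{s-1}$. For $j\ge1$ we have $E_j\le\sigma^j/j!\le\sigma/j!$.

Since $g(z)=(1-z)\prod_j(1+\mu_jz)$, equation (5) gives $c_j=E_{j-1}-E_j$. Using $\sum_{j>h}1/j!\le1/h!$, we obtain
$$
\sum_{j>h}(j-2)c_j=(h-1)E_h+\sum_{j>h}E_j\le\frac{\sigma}{(h-1)!}.
$$
The relative error $(\tau_F(G)-\Phi_h)/\tau_F(G)$ is the left side divided by $\prod_j(1+\mu_j)\ge1+\sigma$. Since $\sigma/(1+\sigma)\le1/2$, the claim follows. ∎

## 4. The converse: proof of Theorem 3

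Every partition of $V(G)$ into three sets inducing connected subgraphs comes from a spanning forest $F$. For such a forest, Theorem 1 reads
$$
\tau_F(G)-\Phi(G,F)=\frac{\det W}{2e}.\tag{7}
$$
Write $e(U)$ for the number of edges inside a vertex set $U$.

**(a)** Sufficiency is Theorem 2. Suppose that $G$ is not complete multipartite. Then the relation "equal or nonadjacent" is not transitive. So there are an edge and a third vertex adjacent to neither of its ends.

Hence there is a pair $(U,w)$ such that $G[U]$ is connected, $|U|\ge2$, and $w\notin U$ has no neighbour in $U$. Choose such a pair with $|U|$ maximum.

Let $C_1,\dots,C_\ell$ be the components of $G-U-w$. Since $G$ is connected, $\ell\ge1$. Let $x_j$ be the number of edges from $C_j$ to $w$, and $y_j$ the number from $C_j$ to $U$. Both are positive:

- If $x_j=0$, then $y_j>0$ by connectivity, and $(U\cup C_j,w)$ contradicts maximality.
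- If $y_j=0$, take a vertex $v\notin U$ with a neighbour in $U$. It lies in some $C_l$ with $l\ne j$. For any $w'\in C_j$, the pair $(U\cup\{v\},w')$ contradicts maximality.

Choose $j$ minimizing $y_j/x_j$. Put $x'=\sum_{l\ne j}x_l$ and $y'=\sum_{l\ne j}y_l$, so that $x'y_j\le x_jy'$. The set $U'=U\cup\bigcup_{l\ne j}C_l$ induces a connected subgraph, and $e(U')\ge y'+e(U)>y'$.

For the partition $(\{w\},C_j,U')$ we have
$$
W=\begin{pmatrix}0&x_j&x'\\ x_j&2e(C_j)&y_j\\ x'&y_j&2e(U')\end{pmatrix}.
$$
Therefore
$$
\tfrac12\det W=x_jx'y_j-x_j^2\,e(U')-(x')^2e(C_j)\le x_j^2\big(y'-e(U')\big)<0 .
$$
By (7), $\tau_F(G)<\Phi(G,F)$.

**(b)** Sufficiency is Theorem 2 with $s=2$. Suppose equality holds for all forests with three components. By the proof of (a), $G$ is complete $s$-partite for some $s$.

Suppose $s\ge3$. Take $u$ in a largest part and $v$ in another part. Then $G-u-v$ is connected: either $G$ is complete, or $G-u-v$ meets both the part of $u$ and a third part. The profiles of $\{u\}$, $\{v\}$ and $V(G)\setminus\{u,v\}$ are linearly independent. Theorem 2(b) now gives a strict inequality, a contradiction.

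**(c)** Let $D_G$ be the diagonal matrix of vertex degrees. The transition matrix is similar to $N=D_G^{-1/2}A_GD_G^{-1/2}$. Let its eigenvalues be $1=\theta_1>\theta_2\ge\cdots$.

The matrix $M$ is the compression of $N$ to the orthonormal vectors $D_G^{1/2}\mathbf 1_{T_i}/\sqrt{\alpha_i}$. By Cauchy interlacing, $\lambda_j\le\theta_j$. Consequently
$$
\prod_{j\ge2,\ \lambda_j>0}(1-\lambda_j)\ge\kappa(G)>0,\qquad
\prod_{\lambda_j\le0}(1-\lambda_j)\ge1-\sum_{\lambda_j\le0}\lambda_j\ge1-\sum_{j\ge2}\lambda_j .
$$
Both products are positive, so Lemma 6 gives the claim. ∎

## 5. Blow-ups and the bijection

We combine two classical ideas. One is Joyal's exchange of a marked path for the cyclic points of a function [4]. The other is the last-exit encoding of Euler tours from the BEST theorem [1]. When $F$ has no edges, encodings of the spanning trees of blow-ups go back to Knuth [5] and to Pak and Postnikov [9]. The added difficulty here is that a path may enter a component of $F$ in one class and leave it in another.

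### 5.1 Codes and skeletons

Fix $\rho\in[s]$, and write $\operatorname{cl}(v)=p$ for $v\in V_p$. An *arc* is an ordered pair $(u,v)$ with $\operatorname{cl}(u)\sim\operatorname{cl}(v)$. This allows $u=v$ when the class has a loop.

Let $\mathcal A_i$ be the set of arcs with tail in $T_i$, and let $\mathcal A^\rho$ be the set of arcs with head in $V_\rho$. Then
$$|\mathcal A_i|=\beta_i,\qquad|\mathcal A^\rho|=\nu_\rho d_\rho .$$

A *code* is an element $f=((u_i,v_i))_{i\in[k]}$ of $\prod_i\mathcal A_i$. It defines a map $\bar f:[k]\to[k]$ by $v_i\in T_{\bar f(i)}$. Let $C\neq\emptyset$ be the set of indices lying on cycles of $\bar f$.

For $j\in C$, let $i$ be its predecessor on its cycle, and call $x_j=v_i\in T_j$ the *entrance* of $j$. Put $p_j=\operatorname{cl}(x_j)$ and $q_j=\operatorname{cl}(v_j)$. The *skeleton* of $f$ is
$$
\xi=\big(C;\ (u_i,v_i)_{i\notin C};\ (x_j,u_j,q_j)_{j\in C}\big).
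$$

The skeleton determines a directed multigraph $\mathcal D_\xi$ on $[s]$ with edge set $C$, in which the edge $j$ goes from $p_j$ to $q_j$. Put
$$\mathrm{In}(p)=\{j\in C:q_j=p\},\qquad \mathrm{Out}(p)=\{j\in C:p_j=p\}.$$
Call a permutation of $C$ *admissible* if it maps $\mathrm{In}(p)$ onto $\mathrm{Out}(p)$ for every $p$. The restriction of $\bar f$ to $C$ is admissible. In particular, $\mathcal D_\xi$ is *balanced*: each vertex has equal in-degree and out-degree.

Conversely, let $\pi$ be admissible. Keep the arcs indexed outside $C$, and give each $j\in C$ the pair $(u_j,x_{\pi(j)})$. This pair is an arc, because $\operatorname{cl}(x_{\pi(j)})=q_j$. Every index outside $C$ still reaches $C$ under iteration, so the new code again has skeleton $\xi$.

Encode $\pi$ by the lists
$$L_p=(\pi(j_1),\dots,\pi(j_h)),\qquad\text{where }\mathrm{In}(p)=\{j_1<\dots<j_h\}.$$
We have shown:

> $(*)$ The codes with a given skeleton correspond bijectively to the systems $(L_p)_{p\in[s]}$ in which each $L_p$ is a linear ordering of $\mathrm{Out}(p)$.

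The *last-exit graph* $\Lambda(f)$ is the subgraph of $\mathcal D_\xi$ formed by the last entries of the nonempty lists $L_p$ with $p\ne\rho$. Call $f$ *good* if $\Lambda(f)$ has no directed cycle. Loops count as cycles.

### 5.2 Good codes are trees with a marked arc

**Proposition 7.** *There is an explicit bijection between $\mathcal T_F(G)\times\mathcal A^\rho$ and the set of good codes.*

*Proof. Step 1.* Take $(T,(u,x))\in\mathcal T_F(G)\times\mathcal A^\rho$, with $u\in T_j$. Direct the tree $T/F$ towards $j$. Give each $i\ne j$ the arc of its outgoing edge, and give $j$ the arc $(u,x)$.

This produces a pair $(f_0,j)$ in which $f_0$ is a code, $\bar f_0$ has exactly one cycle, $j$ lies on that cycle, and $q_j=\rho$. Conversely, given such a pair, the arcs indexed by $i\ne j$ form a tree on the components, directed towards $j$. Together with $F$ they form a spanning tree of $G$. So this step is a bijection.

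*Step 2.* Fix the skeleton $\xi$ of $f_0$. List the cycle in order as $j_1,\dots,j_\ell$, ending with $j_\ell=j$. Then
$$p_{j_1}=q_{j_\ell}=\rho,\qquad q_{j_h}=p_{j_{h+1}}\quad(1\le h<\ell).$$
This sequence is an Euler tour of $\mathcal D_\xi$ starting and ending at $\rho$. Conversely, each such tour defines an admissible cyclic permutation and a last edge $j$. So the pairs $(f_0,j)$ with skeleton $\xi$ correspond bijectively to these tours.

*Step 3.* Given a tour, let $L_p$ list $\mathrm{Out}(p)$ in order of use. Let $f$ be the code with skeleton $\xi$ that corresponds to these lists under $(*)$.

If the last exit from $p\ne\rho$ leads to $q\ne\rho$, then the last exit from $q$ occurs strictly later in the tour. Hence $\Lambda(f)$ has no cycle, and $f$ is good.

Conversely, take the lists of a good code. Walk from $\rho$, always taking the first unused edge in the current list, until this is impossible. By balance, the walk stops at $\rho$, and all edges leaving $\rho$ have been used. The unused edges form a balanced digraph.

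Suppose some vertex $p$ has an unused outgoing edge. Then $p\neq\rho$, and the last entry of $L_p$, say $p\to q$, is unused. By balance, $q$ also has an unused outgoing edge. Repeating this argument produces a cycle in the last-exit graph, a contradiction.

So the walk is an Euler tour, and it is the only tour with the given lists. ∎

### 5.3 Codes with prescribed last-exit cycles

A *pattern* $\Gamma$ consists of a set $S\subseteq[k]$ and triples $(x_j,u_j,q_j)_{j\in S}$ such that:

- $x_j,u_j\in T_j$ and $q_j\sim\operatorname{cl}(u_j)$;
- the edges $\operatorname{cl}(x_j)\to q_j$, for $j\in S$, form vertex-disjoint directed cycles in $[s]\setminus\{\rho\}$.

Let $\operatorname{cyc}\Gamma$ be the number of these cycles. The empty pattern is allowed.

A skeleton *extends* $\Gamma$ if $S\subseteq C$ and its triples on $S$ are those of $\Gamma$. A code $f$ *contains* $\Gamma$ if its skeleton extends $\Gamma$ and every $j\in S$ is an edge of $\Lambda(f)$.

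**Proposition 8.** *There is an explicit bijection between the codes containing $\Gamma$ and $\prod_{i\notin S}\mathcal A_i$.*

*Proof.* For $j\in S$, let $j^+$ be the unique element of $S$ with $\operatorname{cl}(x_{j^+})=q_j$. The map $j\mapsto j^+$ permutes $S$.

Complete an element of $\prod_{i\notin S}\mathcal A_i$ to a code by giving each $j\in S$ the arc $(u_j,x_{j^+})$. The codes obtained are exactly those whose skeleton extends $\Gamma$ and whose admissible permutation satisfies $\pi(j)=j^+$ for all $j\in S$.

Fix a skeleton extending $\Gamma$, and apply $(*)$. The condition $\pi(j)=j^+$ says that $j^+$ occupies a prescribed position in $L_{q_j}$, namely the rank of $j$ in $\mathrm{In}(q_j)$. Containing $\Gamma$ says that $j^+$ occupies the last position in $L_{q_j}$, for every $j\in S$.

The classes $q_j$, for $j\in S$, are distinct. So exchanging the entries in the prescribed and last positions of each of these lists is a bijection between the two sets of codes. ∎

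**Proof of Corollary 5.** Take $H=K_2$, $V_1=X$, $V_2=Y$ and $\rho=1$. Identify $\mathcal A^\rho$ with $E(K_{m,n})$. Proposition 7 matches the good codes with $\mathcal T_F(K_{m,n})\times E(K_{m,n})$.

The last-exit graph has at most one edge. So a code fails to be good exactly when this graph is a loop at vertex $2$. Such a code contains exactly one nonempty pattern. The nonempty patterns are specified by an index $i$, a vertex $u_i\in T_i\cap X$ and an entrance $x_i\in T_i\cap Y$. Proposition 8 matches the codes containing this pattern with $\prod_{j\ne i}\mathcal A_j$. ∎

This bijection uses no signs or cancellation.

### 5.4 Proof of Theorem 4

In $\Lambda(f)$ every vertex has out-degree at most $1$, and $\rho$ has out-degree $0$. Its cycles are therefore vertex-disjoint and avoid $\rho$. So the patterns contained in $f$ correspond to the subsets of its set of cycles. The sum of $(-1)^{\operatorname{cyc}\Gamma}$ over these patterns is $1$ if $f$ is good, and $0$ otherwise.

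Summing over all codes and applying Propositions 7 and 8 gives
$$
\nu_\rho d_\rho\,\tau_F(G)=\sum_\Gamma(-1)^{\operatorname{cyc}\Gamma}\prod_{i\notin S(\Gamma)}\beta_i .
$$

To specify a pattern, choose its vertex set $P\subseteq[s]\setminus\{\rho\}$, the permutation $\gamma$ of $P$ given by its cycles, and an injection $\iota:P\to[k]$ naming the edge that leaves each $p$. For each $p\in P$ there are then $a_{\iota(p),p}$ choices of $x_{\iota(p)}$ and $b_{\iota(p),\gamma(p)}$ choices of $u_{\iota(p)}$. Since $(-1)^{\operatorname{cyc}\Gamma}=(-1)^{|P|}\operatorname{sgn}\gamma$, we obtain
$$
\frac{\nu_\rho d_\rho\,\tau_F(G)}{\prod_i\beta_i}
=\sum_P(-1)^{|P|}\sum_{\iota}\sum_\gamma\operatorname{sgn}\gamma\prod_{p\in P}\frac{a_{\iota(p),p}\,b_{\iota(p),\gamma(p)}}{\beta_{\iota(p)}} .
$$

If $\iota:P\to[k]$ is not injective, the inner sum is a multiple of a determinant with two equal rows, so it vanishes. We may therefore sum over all maps $\iota$. The right side becomes
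$$\sum_P(-1)^{|P|}\det R_P=\det\,(I-R)_{[s]\setminus\{\rho\}}.$$
This is the first formula in (4).

Put $Q_{pq}=R_{pq}\nu_q/\nu_p$. Since $\sum_qR_{pq}\nu_q=\sum_ia_{ip}=\nu_p$, the matrix $I-Q$ has zero row sums. It is conjugate to $I-R$ by a diagonal matrix, so the two have the same principal minors. By the directed matrix-tree theorem,
$$\det(I-Q)_{[s]\setminus\{\rho\}}=\sum_\Theta\prod_{(p\to q)\in\Theta}Q_{pq}.$$
This is the second formula. ∎

### 5.5 Weights and degrees

Choose positive numbers $z_v$ for $v\in V(G)$ and $\omega_{pq}=\omega_{qp}$ for $p\sim q$. Give the arc $(u,v)$ the weight $\omega_{\operatorname{cl}(u)\operatorname{cl}(v)}z_uz_v$, and give a code the product of the weights of its arcs.

The arcs indexed by $C$ contribute $\prod_{j\in C}\omega_{\operatorname{cl}(u_j)q_j}z_{u_j}z_{x_j}$. So the weight of a code depends only on its skeleton, and both bijections preserve weights.

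The proof of Theorem 4 therefore applies unchanged with
$$
\nu_p=\sum_{v\in V_p}z_v,\qquad a_{ip}=\sum_{v\in T_i\cap V_p}z_v,\qquad d_p=\sum_{q\sim p}\omega_{pq}\nu_q,\qquad b_{iq}=\sum_{p\sim q}\omega_{pq}a_{ip}.
$$
With these values, the right sides of (4) equal
$$
\sum_{T\in\mathcal T_F(G)}\ \prod_{uv\in E(T)\setminus E(F)}\omega_{\operatorname{cl}(u)\operatorname{cl}(v)}\,z_uz_v .
$$
Thus (4) also enumerates the trees containing $F$ by degree sequence and by the number of edges between each pair of classes.
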